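\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\newcommand{\PP}{\mathbb P}

\title{Connectivity forces slow graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round, the $H$-bootstrap percolation process adds to a graph all
edges that complete a copy of $H$. Let $M_H(n)$ be the largest number of
rounds for which it can run on $n$ vertices. We prove that high
connectivity, with no other assumption on $H$, forces $M_H(n)$ to be nearly
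quadratic: for $k\geq4$, every $k$-connected graph $H$ satisfies
$M_H(n)=\Omega(n^{2-4/(k+2)})$. For every $k$ this is false with $2$ in place
of the numerator $4$. The previous general bound had an exponent tending to
$1$ as $H$ grows. We also show that no amount of connectivity and chromatic
number forces the exponent to equal $2$, by exhibiting $k$-connected graphs
with arbitrarily large cliques and $M_H(n)=O(n^{2-1/(2k+3)})$. Finally, a
regular graph whose connectivity is large compared with its codegrees has
quadratic running time if and only if it is not bipartite.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $G$ be graphs. The \emph{$H$-bootstrap percolation process}, or
\emph{$H$-process}, with \emph{starting graph} $G$ is the sequence
$(G_i)_{i\geq0}$ of graphs on $V(G)$ given by $G_0:=G$ and
\[
E(G_{i+1}):=E(G_i)\cup\left\{f\in\binom{V(G)}{2}:
G_i+f\text{ has a copy of $H$ containing }f\right\}.
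\]
The process goes back to the work of Bollob\'as \cite{B} on weak saturation.
Balogh, Bollob\'as and Morris \cite{BBM} viewed it as a cellular automaton, in
which an infection spreads over the edges of $K_n$ according to the rule $H$.
The sequence eventually becomes constant, and we write $\langle G\rangle_H$
for its \emph{final graph}.

\subsection{Maximum running times}
The \emph{running time} of the process is
$\tau_H(G):=\min\{i:G_i=G_{i+1}\}$. Bollob\'as asked how large it can be.

\begin{dfn}
The \emph{maximum running time} of $H$ is
$M_H(n):=\max\{\tau_H(G):v(G)=n\}$.
\end{dfn}

Clearly $M_H(n)\leq\binom n2$. The first results concerned cliques.
Bollob\'as, Przykucki, Riordan and Sahasrabudhe \cite{BPRS} and Matzke
\cite{M} proved that $M_{K_4}(n)=n-3$. Balogh, Kronenberg, Pokrovskiy and
Szab\'o \cite{BKPS} proved that $M_{K_5}(n)\geq n^{2-o(1)}$ and that all larger
cliques have quadratic running time.

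Fabian, Morris and Szab\'o \cite{FMS1,FMS2,FMS3} set out to identify the
properties of a general graph $H$ that govern $M_H(n)$; see also their survey
\cite{FMS4}. They obtained quadratic or almost quadratic lower bounds for
several classes, including very dense graphs and binomial random graphs. In
the other direction they observed that
\begin{equation}\label{eq:turan}
M_H(n)\leq2\ex(n,H)
\end{equation}
whenever $H$ has at least two edges, where $\ex(n,H)$ is the Tur\'an number.

Their work singles out connectivity. Trees have bounded running time
\cite{FMS2}, cycles have logarithmic running time \cite{FMS1}, and all other
$2$-connected graphs have at least linear running time \cite{FMS2}. There are
$3$-connected graphs of arbitrarily large minimum degree whose running time
is only linear \cite{FMS2}. A slightly stronger condition rules this out.

\begin{dfn}
A graph $H$ with at least one edge is \emph{$(k-1,1)$-inseparable} if $H-e$
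is $(k-1)$-connected for every $e\in E(H)$.
\end{dfn}

Every $k$-connected graph is $(k-1,1)$-inseparable. It was shown in
\cite{FMS3} that a $(2,1)$-inseparable graph $H$ on $h$ vertices satisfies
\begin{equation}\label{eq:old}
M_H(n)=\Omega\big(n^{1+2/(3h-2)}\big).
\end{equation}
To our knowledge this is the best bound that has been derived from
connectivity alone. Its exponent tends to $1$ as $h$ grows, so it leaves open
whether graphs of very high connectivity can have almost linear running time.

\subsection{Highly connected infection rules}
Our main theorem shows that they cannot. The exponent forced by
$k$-connectivity is $2-\Theta(1/k)$, and this remains so among graphs of
arbitrarily large chromatic number.

\begin{thm}\label{thm:main}
Let $k\geq4$.
\begin{enumerate}[label=(\roman*)]
\item\label{main:lower} Every $(k-1,1)$-inseparable graph $H$, and in
particular every $k$-connected graph $H$, satisfies
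\[
M_H(n)=\Omega\big(n^{2-4/(k+2)}\big).
\]
\item\label{main:upper} For every $t$ there is a $k$-connected graph $H$ that
contains $K_t$ and satisfies
\[
M_H(n)=O\big(n^{2-1/(2k+3)}\big).
\]
\end{enumerate}
\end{thm}

Already for $k=4$, part \ref{main:lower} replaces \eqref{eq:old} by
$\Omega(n^{4/3})$ under the same hypothesis. Part \ref{main:upper} shows that
the Erd\H{o}s--Stone theorem has no analogue for running times, however well
connected $H$ may be. For large $t$, the graphs there and all their subgraphs
$H-e$ have Tur\'an density close to $1$, and yet the running time is
polynomially smaller than $n^2$.

\begin{rem}
Let $\mu_k$ be the infimum of $\liminf_{n\to\infty}\log M_H(n)/\log n$ over
all $k$-connected graphs $H$. Janzer \cite{J} proved that the $r$-fold
blow-up of $C_{2\ell}$ has Tur\'an number at most
$n^{2-1/r+1/(\ell+r-1)+o(1)}$. This graph is $2r$-connected, so
\eqref{eq:turan} and Theorem \ref{thm:main} give
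\[
2-\frac4{k+2}\ \leq\ \mu_k\ \leq\ 2-\frac1{\lceil k/2\rceil}
\qquad(k\geq4).
\]
This determines $2-\mu_k$ to within a factor smaller than two for every
$k\geq4$. We do not determine its exact value.
\end{rem}

It is proved in \cite{FMS2} that $M_H(n)=O(n)$ if $\langle H\rangle_H$ is
complete and $H-e$ fails to be $3$-connected for some $e\in E(H)$. For such
self-percolating rules we therefore obtain a gap.

\begin{cor}
If $H$ has an edge and $\langle H\rangle_H$ is complete, then either
$M_H(n)=O(n)$ or $M_H(n)=\Omega(n^{4/3})$.
\end{cor}

The graphs of Theorem \ref{thm:main}\ref{main:upper} are far from regular.
Our second theorem shows that for well connected regular graphs with small
codegrees, the only obstruction to quadratic running time is the one given by
\eqref{eq:turan}.

\begin{thm}\label{thm:regular}
Let $\lambda\geq1$, and let $H$ be a $(\lambda+5)$-connected $d$-regular graph
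in which any two vertices have at most $\lambda$ common neighbours. Suppose
that $H$ is triangle-free or that $d\geq4\lambda+4$. Then
$M_H(n)=\Theta(n^2)$ if and only if $H$ is not bipartite.
\end{thm}

This covers every $6$-connected regular graph of girth at least five. With
$\lambda=2$ and standard properties of random regular graphs \cite{W}, it also
shows that for each fixed $d\geq12$ almost all $d$-regular graphs have
quadratic running time. The corresponding result for binomial random graphs
\cite{FMS3} needs the average degree to grow faster than $\log v(H)$.

\subsection*{Organisation}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:covers} proves
an inequality for covers of inseparable graphs. In Section \ref{sec:outline}
we outline the proof of Theorem \ref{thm:main} and reduce it to two
statements, which are proved in Sections \ref{sec:lower} and \ref{sec:upper}.
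Section \ref{sec:regular} contains the proof of Theorem \ref{thm:regular}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $v(G)$ and $e(G)$ for the numbers of
vertices and edges of $G$. The neighbourhood of a vertex $v$ is $N(v)$, and
$N[v]:=N(v)\cup\{v\}$. A set $X$ is \emph{complete to} a disjoint set $Y$ if
all edges between them are present. A graph is \emph{$k$-connected} if it has
more than $k$ vertices and stays connected when fewer than $k$ vertices are
deleted. Asymptotic notation refers to $n\to\infty$ with $H$ fixed.

\subsection*{Near-copies}
A \emph{near-copy} of $H$ is a graph isomorphic to $H-e$ for some
$e\in E(H)$; it has $v(H)$ vertices. A statement holds \emph{at time $i$} if
it holds in $G_i$. Every edge added at time $i+1$ joins two vertices of a
near-copy of $H$ in $G_i$, and completes that near-copy to a copy of $H$.

\subsection*{The local lemma}
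We use the following form of the Lov\'asz Local Lemma.

\begin{lem}\label{lem:lll}
Let $(\xi_u)_{u\in U}$ be independent random variables, and let
$(\mathcal A_j)$ be a finite family of events, where $\mathcal A_j$ is
determined by the variables indexed by a non-empty finite set
$S_j\subseteq U$. If
\[
\sum_{j:\,u\in S_j}2^{|S_j|}\,\PP(\mathcal A_j)\leq\frac12
\qquad\text{for all }u\in U,
\]
then with positive probability none of the events occurs.
\end{lem}

\begin{proof}
By the general local lemma \cite[Lemma 5.1.1]{AS}, it suffices to find
$x_j\in[0,1)$ with $\PP(\mathcal A_j)\leq x_j\prod_i(1-x_i)$, the product
being over all $i\neq j$ with $S_i\cap S_j\neq\varnothing$. Take
$x_j:=2^{|S_j|}\PP(\mathcal A_j)$. The product is then at least
$\prod_{u\in S_j}\big(1-\sum_{i:\,u\in S_i}x_i\big)\geq2^{-|S_j|}$.
\end{proof}

\section{Covers of inseparable graphs}\label{sec:covers}

Throughout Sections \ref{sec:covers}--\ref{sec:upper} we fix $k\geq4$ and put
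\[
\alpha:=\frac{2k}{k+2}=2-\frac4{k+2},
\]
so that $1<\alpha<2$. Deleting an edge at a given vertex shows the following.

\begin{obs}
A $(k-1,1)$-inseparable graph is $(k-1)$-connected and has minimum degree at
least $k$.
\end{obs}

A \emph{linear cover} of a graph $F$ is a family of sets
$V_1,\dots,V_c\subseteq V(F)$, each of size at least two, such that any two of
them share at most one vertex and every edge of $F$ lies inside one of them.
Its \emph{surplus} is $\sum_i|V_i|-v(F)$.

The next lemma says that many identifications of vertices are needed to
assemble a well connected graph from several pieces. Its proof counts the
vertices that each piece shares with the others. Lov\'asz and Yemini
\cite{LY} used such a count to show that $6$-connected graphs are rigid in
the plane, and Garamv\"olgyi, Jord\'an and Kir\'aly \cite{GJK} extended their
theorem to count matroids.

\begin{lem}\label{lem:cover}
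Let $H$ be $(k-1,1)$-inseparable and let $c\geq2$.
\begin{enumerate}[label=(\roman*)]
\item\label{cover:H} Every linear cover of $H$ with $c$ sets has surplus at
least $\alpha c$.
\item\label{cover:F} Every linear cover of a near-copy of $H$ with $c$ sets
has surplus at least $\alpha(c-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_1,\dots,V_c$ be a linear cover of $H$. Each vertex $x$ lies in some
number $m(x)\geq1$ of the sets, and the surplus equals $\sum_x(m(x)-1)$. Call
$x$ \emph{shared} if $m(x)\geq2$, and let $b_i$ be the number of shared
vertices in $V_i$.

No $V_i$ equals $V(H)$, because it would then meet another set in two
vertices. All neighbours of an unshared vertex of $V_i$ lie in $V_i$. So if
$V_i$ has an unshared vertex, then the shared vertices of $V_i$ separate it
from $V(H)\setminus V_i$, and $b_i\geq k-1$. Otherwise $b_i=|V_i|$. In both
cases $\beta_i:=\min\{b_i,k\}$ satisfies $2\leq\beta_i\leq k$. We claim that
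\begin{equation}\label{eq:local}
\sum_{i:\,x\in V_i}\beta_i\geq k+2\qquad\text{for every shared vertex }x.
\end{equation}
This is clear if one of the terms is $k$, so assume that $\beta_i=b_i\leq k-1$
whenever $x\in V_i$.

If the sets containing $x$ have no unshared vertices, then
$\sum_{i:\,x\in V_i}(b_i-1)\geq\deg(x)\geq k$, and \eqref{eq:local} follows
from $m(x)\geq2$. Otherwise $b_i=k-1$ for some $V_i\ni x$. Then
\eqref{eq:local} can fail only if $x$ lies in exactly one other set $V_j$ and
$b_j=2$. As $2<k-1$, the set $V_j$ has no unshared vertex, so $V_j=\{x,y\}$
with $y\notin V_i$. Let $S$ consist of the $k-2$ shared vertices of $V_i$
other than $x$. In $H-S$, the only possible edge leaving $V_i\setminus S$ is
$xy$. Thus $x$ can be separated from $y$ by deleting $k-2$ vertices and at
most one edge, a contradiction. This proves \eqref{eq:local}.

The inequality $(\beta_i-2)(k-\beta_i)\geq0$ rearranges to
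$\alpha/\beta_i\leq1-\beta_i/(k+2)$. Using $b_i\geq\beta_i$ and then
\eqref{eq:local}, we obtain
\[
\alpha c=\sum_{x\text{ shared}}\ \sum_{i:\,x\in V_i}\frac{\alpha}{b_i}
\leq\sum_{x\text{ shared}}\ \sum_{i:\,x\in V_i}
\Big(1-\frac{\beta_i}{k+2}\Big)
\leq\sum_{x\text{ shared}}\big(m(x)-1\big),
\]
which is \ref{cover:H}.

For \ref{cover:F}, take a linear cover of $H-e$ with $c$ sets and surplus $s$.
If one of the sets contains $e$, then \ref{cover:H} applies directly. If not,
adding $e$ as a further set gives a linear cover of $H$ with surplus $s+2$.
Hence $s\geq\alpha(c+1)-2\geq\alpha(c-1)$.
\end{proof}

Equality holds in \ref{cover:H} for two copies of $K_k$ joined by a perfect
matching, covered by the two cliques and the $k$ matching edges.

\section{Proof outline}\label{sec:outline}

The lower bound uses a \emph{chain}: a sequence of copies of $H$ in which the
edge completing one copy is needed to complete the next. Chains, including
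randomly placed ones, were used for cliques in \cite{BPRS}, and their general
theory was developed in \cite{FMS3}. We lay out $N$ cliques of order $v(H)$
in a row, on about $v(H)N$ vertices, and then map these vertices to $[n]$ at
random.

The danger is that $c$ distant pieces of the row are glued into an unintended
near-copy of $H$. Once one piece is fixed, there are $O(N^{c-1})$ choices for
the others. By Lemma \ref{lem:cover} the gluing needs at least $\alpha(c-1)$
coincidences, each of probability $1/n$. This allows $N$ to be of order
$n^\alpha$. Since we reserve a whole clique for each copy of $H$, we never
need to know which other edges the process adds inside that copy.

\begin{thm}[Lower bound part]\label{thm:lower}
Let $H$ be a $(k-1,1)$-inseparable graph on $h$ vertices, and let $N$ be a
positive integer with $hN\leq\big(n/(8h^{18})\big)^\alpha$. Then there are
sets $Q_1,\dots,Q_N\subseteq[n]$ of size $h$ and distinct pairs
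$e_0,\dots,e_N\subseteq[n]$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{Q1} We have $e_j\subseteq Q_i$ if and only if $j\in\{i-1,i\}$, and
$e_{i-1}\cap e_i=\varnothing$ for all $i\in[N]$.
\item\label{Q2} No pair other than $e_1,\dots,e_{N-1}$ lies in two of the sets
$Q_i$.
\item\label{Q3} In the union of the complete graphs on $Q_1,\dots,Q_N$, the
vertex set of every near-copy of $H$ is one of the sets $Q_i$.
\end{enumerate}
\end{thm}

For the upper bound, let $H_{k,t}$ be the following graph. Take a clique $K$
of order $t$ and, disjoint from it, a complete bipartite graph with parts $X$
and $Y$ of size $k$. Choose $y_0\in Y$, and add a matching of $k+1$ edges
joining $X\cup\{y_0\}$ to $K$.

\begin{thm}[Upper bound part]\label{thm:upper}
If $t\geq2k+1$, then $M_{H_{k,t}}(n)=O\big(n^{2-1/(2k+3)}\big)$.
\end{thm}

The reason is that every copy of $H_{k,t}$ turns into a clique within four
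rounds. A long process therefore surrounds its own edges with cliques. We
attach one of these cliques by a matching to a complete bipartite graph whose
edges were added at widely spaced times, and find that the last of those edges
should have been added sooner.

We now deduce the main theorem from the two parts.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For \ref{main:lower}, let $n$ be large and apply Theorem \ref{thm:lower} with
$N$ as large as it allows, so that $N=\Omega(n^\alpha)$. As $H$ has two
disjoint edges, there is a copy $H_i$ of $H$ on $Q_i$ containing $e_{i-1}$ and
$e_i$. Let $G$ be the graph on $[n]$ with edge set
$\bigcup_iE(H_i)\setminus\{e_1,\dots,e_N\}$. We show by induction that for
$0\leq s\leq N$, the graph $G_s$ contains $e_0,\dots,e_s$, and each edge of
$G_s$ not in $G$ lies inside one of $Q_1,\dots,Q_s$.

This is clear for $s=0$. Suppose that it holds for some $s<N$. By \ref{Q1},
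none of $e_{s+1},\dots,e_N$ is in $G_s$. By \ref{Q1} and \ref{Q2}, it follows
that $G_s[Q_i]=H_i-e_{i-1}-e_i$ for $i\geq s+2$, and this graph has too few
edges to contain a near-copy of $H$. By \ref{Q3}, every edge added at time
$s+1$ therefore lies inside one of $Q_1,\dots,Q_{s+1}$. Moreover $G_s$
contains $H_{s+1}-e_{s+1}$, so $e_{s+1}$ is added at time $s+1$. This
completes the induction and shows that $\tau_H(G)\geq N$.

For \ref{main:upper} we may assume that $t\geq2k+1$. If fewer than $k$
vertices are deleted from $H_{k,t}$, then what remains of $K$ is connected,
what remains of $X\cup Y$ is connected, and some matching edge survives. So
$H_{k,t}$ is $k$-connected, and Theorem \ref{thm:upper} applies.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. We first construct the map
that folds a long row of vertices into $[n]$. Given positive integers $L$ and
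$M$, an \emph{interval} will mean a set $\{u,u+1,\dots,u+L-1\}$ with
$u\in[M]$.

\begin{lem}\label{lem:fold}
If $M\leq\big(n/(8L^6)\big)^\alpha$, then there is a map
$\varphi:[M]\to[n]$ such that, for every $c\in[L]$ and every set
$A\subseteq[M]$ that can be covered by $c$ intervals,
\begin{equation}\label{eq:fold}
|A|-|\varphi(A)|<\max\{1,\alpha(c-1)\}.
\end{equation}
\end{lem}

\begin{proof}
Choose the values of $\varphi$ independently and uniformly at random. For
$c\in[L]$ put $s_c:=\max\{1,\lceil\alpha(c-1)\rceil\}$. A \emph{$c$-forest} is
a forest with exactly $s_c$ edges and no isolated vertices, whose vertex set
is a subset of $[M]$ that can be covered by $c$ intervals. It
\emph{collapses} if $\varphi$ is constant on each of its components. This
event has probability $n^{-s_c}$ and is determined by at most $2s_c$ values
of $\varphi$.

Suppose that $A$ and $c$ violate \eqref{eq:fold}. Placing a spanning tree on
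each fibre of $\varphi|_A$ gives a forest with $|A|-|\varphi(A)|\geq s_c$
edges, and any $s_c$ of them form a $c$-forest that collapses. So it suffices
to show that with positive probability no $c$-forest collapses for any
$c\in[L]$.

A given $u\in[M]$ lies in at most $L\cdot M^{c-1}\cdot L^{4s_c}$ of the
$c$-forests. Indeed, we can choose an interval containing $u$, then $c-1$
further intervals, and then $s_c$ pairs among the at most $L^2$ integers that
they cover. The hypothesis implies that $n\geq8L^6$, and hence that
$M^{c-1}\leq\big(n/(8L^6)\big)^{s_c}$. The sum in Lemma \ref{lem:lll} is
therefore at most
\[
\sum_{c=1}^{L}LM^{c-1}\Big(\frac{4L^4}{n}\Big)^{s_c}
\leq\sum_{c=1}^{L}L\Big(\frac1{2L^2}\Big)^{s_c}\leq\frac12,
\]
and that lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Note that $h\geq5$. Put $L:=h^3$ and $M:=(h-2)N+2\leq hN$, and let $\varphi$
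be given by Lemma \ref{lem:fold}. Since $\alpha<2$, the cases $c=1$ and $c=2$
of \eqref{eq:fold} say that
\begin{enumerate}[label=(\alph*)]
\item\label{one} $\varphi$ is injective on each set contained in an interval;
\item\label{two} $|A|-|\varphi(A)|\leq1$ whenever $A$ is covered by two
intervals.
\end{enumerate}
For $i\in[N]$ and $0\leq j\leq N$ define
\[
B_i:=\{(h-2)(i-1)+1,\dots,(h-2)i+2\},\qquad
f_j:=\{(h-2)j+1,\,(h-2)j+2\}.
\]
Thus $f_{i-1}$ and $f_i$ consist of the first two and the last two elements
of $B_i$. Also $B_i\cap B_{i+1}=f_i$, and non-consecutive sets $B_i$ are
disjoint. Let $T$ be the union of the complete graphs on $B_1,\dots,B_N$.
Adjacent vertices of $T$ differ by less than $h$, so the vertex set of any
connected subgraph of $T$ with at most $\binom h2$ edges lies in an interval.

Put $Q_i:=\varphi(B_i)$ and $e_j:=\varphi(f_j)$. By \ref{one}, we have
$|Q_i|=h$, and $e_{i-1}$ and $e_i$ are disjoint pairs. Distinct edges of $T$
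have distinct images, by \ref{one} if they intersect and by \ref{two} if they
do not. So $\varphi$ induces a bijection from $E(T)$ to the edge set of the
union $\Gamma$ of the complete graphs on the sets $Q_i$. Under this bijection
the pairs inside $B_i$ correspond to the pairs inside $Q_i$. Hence the $e_j$
are distinct, and \ref{Q1} and \ref{Q2} hold.

To prove \ref{Q3}, let $F\subseteq\Gamma$ be a near-copy of $H$. Let $J$ be
the subgraph of $T$ formed by the edges corresponding to $E(F)$ and their
ends. Let $J_1,\dots,J_c$ be its components, so that $c\leq\binom h2\leq L$.
Each $V(J_r)$ lies in an interval, and so is mapped bijectively onto a set
$V_r\subseteq V(F)$ of size at least two. By \ref{two}, any two of the sets
$V_r$ share at most one vertex. They therefore form a linear cover of $F$.
Since $F$ has no isolated vertices, the surplus of this cover is
$|V(J)|-|\varphi(V(J))|$. If $c\geq2$, then \eqref{eq:fold} shows that it is
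less than $\alpha(c-1)$, contradicting Lemma \ref{lem:cover}\ref{cover:F}.

So $c=1$, and $J$ is isomorphic to $F$. In particular $J$ is $3$-connected.
Let $u$ be the smallest vertex of $J$, and let $i$ be the largest index with
$u\in B_i$. If $J$ had a vertex $w\notin B_i$, then we would have $i<N$ and
$u<\min f_i<\max f_i<w$. The two vertices of $f_i$ would separate $u$ from
$w$ in $T$, which is impossible as $J$ is $3$-connected. Hence $V(J)=B_i$ and
$V(F)=Q_i$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. Let $t\geq2k+1$, and write
$H:=H_{k,t}$ and $h:=v(H)=t+2k$. Let $(G_i)_{i\geq0}$ be the $H$-process on an
$n$-vertex graph $G$.

\subsection{Results on cliques}
A \emph{seed} in a graph is a triple $(K,X,Y)$ of disjoint vertex sets such
that $K$ is a clique of order $t$, the sets $X$ and $Y$ have size $k$ and are
complete to each other, and some matching joins all of $X$ to $K$. Every copy
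of $H$ contains a seed covering all of its vertices.

\begin{lem}\label{lem:seed}
If $(K,X,Y)$ is a seed at time $i$, then $K\cup X\cup Y$ is a clique at time
$i+4$.
\end{lem}

\begin{proof}
In any seed, an edge from $Y$ to a vertex of $K$ missed by the matching
completes a copy of $H$. So at time $i+1$ the set $Y$ is complete to
$t-k\geq k+1$ vertices of $K$. For each $q\in K$, the triple $(K,Y,X)$ is now
a seed with a matching that misses $q$. Hence $X$ is complete to $K$ at time
$i+2$. In the same way $Y$ is complete to $K$ at time $i+3$.

Now take distinct $x,x'\in X$ and exchange them with two vertices
$q,q'\in K$. The resulting three sets carry a copy of $H$, with its matching
ending in $K\setminus\{q,q'\}$, all of whose edges except possibly $xx'$ are
present at time $i+3$. So $X$ is a clique at time $i+4$, and by symmetry so
is $Y$.
\end{proof}

\begin{lem}\label{lem:absorb}
Suppose that at time $i$ the set $Q$ is a clique of order $h$, and that
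$w\notin Q$ has at least $k-1$ neighbours in $Q$. Then $w$ is adjacent to all
of $Q$ at time $i+1$.
\end{lem}

\begin{proof}
Any missing edge from $w$ to $Q$ completes a copy of $H$ in which $w$ has
degree $k$ and all other vertices lie in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Put $m:=\lfloor\tau_H(G)/10\rfloor$, $p:=m/(16n^2)$ and $\ell:=h+k$. It
suffices to derive a contradiction from the assumption
\begin{equation}\label{eq:p}
p\geq\ell\,n^{-1/(2k+3)}.
\end{equation}
As in the proof of \eqref{eq:turan} in \cite{FMS3}, we sample edges from
rounds that are well apart. For $i\in[m]$ choose
$f_i=a_ib_i\in E(G_{10i})\setminus E(G_{10i-1})$. This edge lies in a copy of
$H$ at time $10i$. By Lemma \ref{lem:seed}, the vertex set $Q_i$ of that copy
is a clique at time $10i+4$.

Start with the graph formed by $f_1,\dots,f_m$, and repeatedly delete a vertex
of degree less than $m/(2n)$. This leaves a graph $S$ with at least $m/2$
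edges and minimum degree at least $m/(2n)=8pn$. For $x\in V(S)$, call the
$\lfloor\deg_S(x)/4\rfloor$ edges of $S$ at $x$ with the largest indices
\emph{late at $x$}, and let $N^+(x)$ be the set of their other ends. Since
$pn\geq1$, we have $|N^+(x)|\geq pn$.

Call an edge of $S$ \emph{early} if it is late at neither end. At most
$e(S)/2$ edges are late at some end, so at least $m/4=4pn^2$ edges are early.
The next claim is an application of dependent random choice; see \cite{FS}.

\begin{clm}\label{clm:drc}
There are sets $A,B\subseteq V(S)$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{drc1} every $k$-element subset $X$ of $A$ or of $B$ satisfies
$\big|\bigcap_{x\in X}N^+(x)\big|>\ell$;
\item\label{drc2} the set $I$ of indices $i$ for which $f_i$ is early,
$a_i\in A$ and $b_i\in B$ has size greater than $\ell^2n$.
\end{enumerate}
\end{clm}

\begin{proof}
Choose $k+1$ vertices of $G$ independently and uniformly at random, and let
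$A$ be the set of $x\in V(S)$ for which all of them lie in $N^+(x)$. Let $B$
be an independent copy of $A$. Each $x\in V(S)$ lies in $A$ with probability
at least $p^{k+1}$, so $\mathbb E|I|\geq4p^{2k+3}n^2$.

A $k$-set $X$ with $|\bigcap_{x\in X}N^+(x)|\leq\ell$ lies in $A$ with
probability at most $(\ell/n)^{k+1}$, and likewise for $B$. So \ref{drc1}
fails with probability at most $2\ell^{k+1}/n$. Let $W$ equal $|I|$ if
\ref{drc1} holds, and $0$ otherwise. Since $|I|\leq n^2$, we get from
\eqref{eq:p} that
\[
\mathbb EW\geq4p^{2k+3}n^2-2\ell^{k+1}n
\geq\big(4\ell^{2k+3}-2\ell^{k+1}\big)n>\ell^2n.
\]
Any outcome with $W>\ell^2n$ has both properties.
\end{proof}

For each vertex $q$ of $G$, mark the $\ell^2$ largest indices $j\in I$ with
$q\in Q_j$, or all of them if there are fewer. By Claim
\ref{clm:drc}\ref{drc2}, some $i\in I$ is never marked. Thus each $q\in Q_i$
lies in $Q_j$ for at least $\ell^2$ indices $j\in I$ with $j>i$. The
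corresponding pairs $(a_j,b_j)$ are distinct, so they include $\ell$ different
vertices $a_j$ or $\ell$ different vertices $b_j$. As $|Q_i|\geq2k$, we may
assume by symmetry that the first alternative holds for distinct vertices
$q_1,\dots,q_k\in Q_i$.

Since $\ell=h+k$, we can choose indices $j_1,\dots,j_k\in I$ one after another
so that $j_r>i$ and $q_r\in Q_{j_r}$, and so that the vertices $x_r:=a_{j_r}$
are distinct and lie outside $Q_i$. Put $X:=\{x_1,\dots,x_k\}\subseteq A$. By
Claim \ref{clm:drc}\ref{drc1} there is a set
\[
Y'\subseteq\Big(\bigcap_{x\in X}N^+(x)\Big)\setminus Q_i
\]
of size $k+1$. It is disjoint from $X$, because $x\notin N^+(x)$.

Among the edges of $S$ between $X$ and $Y'$, let $f_s$ have the largest index,
and let $y$ be its end in $Y'$. For each $r$, the edge $x_ry$ is late at $x_r$
and the edge $f_{j_r}$ is not. Hence $s>j_r>i$. It follows that at time
$10(s-1)+4=10s-6$ the sets $Q_i,Q_{j_1},\dots,Q_{j_k}$ are cliques, and all
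edges between $X$ and $Y'$ other than $f_s$ are present. In particular the
matching $x_1q_1,\dots,x_kq_k$ is present.

Let $K$ be a $t$-element subset of $Q_i$ containing $q_1,\dots,q_k$. Then
$(K,X,Y'\setminus\{y\})$ is a seed at time $10s-6$. By Lemma \ref{lem:seed}
its $h$ vertices form a clique at time $10s-2$, and $y$ has at least $k-1$
neighbours in this clique. Lemma \ref{lem:absorb} now gives
$f_s\in E(G_{10s-1})$, contrary to the choice of $f_s$. \qed

\section{Regular graphs}\label{sec:regular}

In this section we prove Theorem \ref{thm:regular}. If $H$ is bipartite, then
$\ex(n,H)=o(n^2)$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, and
so $M_H(n)=o(n^2)$ by \eqref{eq:turan}. From now on $H$ satisfies the
hypotheses of the theorem and is not bipartite. Note that $d\geq\lambda+5$.

We use a variant of the ladder chains of \cite{BKPS,FMS3}: for a well chosen
vertex $v$, we combine linearly many copies of $v$ with linearly many copies
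of $H-v$. Regularity will force any near-copy that enters the interior of a
copy of $H-v$ to contain all of that copy. The part of the construction
outside the interiors will be too close to bipartite to contain a near-copy.

\subsection{Choosing the vertex}
A \emph{split at $v$} is an ordered partition $(D_1,D_2)$ of
$V(H)\setminus N[v]$ into non-empty sets with at most two edges between them.
Call $v$ \emph{solid} if there is no split at $v$.

\begin{lem}\label{lem:solid}
There is a non-empty set $D$ of solid vertices such that $H[D]$ has minimum
degree at least $d-\lambda-2$.
\end{lem}

\begin{proof}
If there are no splits, take $D:=V(H)$. Otherwise choose a vertex $v$ and a
split $(D_1,D_2)$ at $v$ with $|D_1|$ as small as possible, and take $D:=D_1$.
A vertex of $D_1$ has at most $\lambda$ neighbours in $N[v]$ and at most two
in $D_2$. It therefore has at least $d-\lambda-2\geq3$ neighbours in $D_1$.

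Suppose that there is a split $(D_1',D_2')$ at some $w\in D_1$. As
$v\notin N[w]$, we may assume that $v\in D_2'$. We show that
$W:=D_1'\cap D_2$ is empty. For each edge between $D_1$ and $D_2$, select its
end in $D_1$, unless that end is $w$, in which case select the other end. For
each edge between $D_1'$ and $D_2'$, select its end in $D_2'$, unless that end
is $v$, in which case select the other end. At most four vertices are
selected.

Let $y\notin W$ have a neighbour in $W$. Then $y\notin\{v,w\}$. If $y$ lies in
$D_1$ or $D_2'$, it is selected. Otherwise $y$ lies in $D_2\cap N(w)$, in
$D_1'\cap N(v)$ or in $N(v)\cap N(w)$, and in the first two cases it is again
selected. So $W$ has at most $\lambda+4$ neighbours outside $W$, while $v$ is
neither in $W$ nor one of these neighbours. As $H$ is $(\lambda+5)$-connected,
$W$ is empty.

It follows that $D_1'\subseteq(D_1\setminus N[w])\cup N(v)$. We have
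$|D_1\cap N[w]|\geq4$, and $|D_1'\cap N(v)|\leq2$ because $v\in D_2'$. Hence
$|D_1'|<|D_1|$, a contradiction. So every vertex of $D_1$ is solid.
\end{proof}

Let $\theta$ be the least number of vertices whose deletion makes some
near-copy of $H$ bipartite. Then $\theta\geq1$. Indeed, if $H-e$ had a
bipartition $(X,Y)$, then $e$ would lie inside one part, say $X$. Counting
edges would give $d|X|-2=d|Y|$, which is impossible for $d\geq3$.

\begin{lem}\label{lem:Z}
There are a solid vertex $v$ and a set $Z\subseteq N(v)$ such that
$|Z|<\theta$ and $N(v)\setminus Z$ is an independent set of size at least two.
\end{lem}

\begin{proof}
If $H$ is triangle-free, take any solid $v$ and $Z:=\varnothing$. If
$\theta\geq d-1$, take any solid $v$, and let $Z$ consist of all of $N(v)$
except for two non-adjacent vertices, which exist because $\lambda<d-1$.

We may therefore assume that $d\geq4\lambda+4$ and $\theta\leq d-2$. Let $D$
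be given by Lemma \ref{lem:solid}, and put
$\delta:=d-\lambda-2\geq3\lambda+2$. Counting the paths of length two in
$H[D]$ that start at a fixed vertex gives
\[
\lambda(|D|-1)\geq\delta(\delta-1)
\geq2\lambda\delta+(3\lambda+2)(\lambda+1)
\geq\lambda(2\delta+3\lambda+4)=\lambda(2d+\lambda).
\]
Choose an edge $xy$ and a set $O$ of $\theta$ vertices such that $(H-xy)-O$ is
bipartite, and fix $z\in O$. The set
\[
O\cup N(z)\cup\{x,y\}\cup\big(N(x)\cap N(y)\big)
\]
has at most $2d+\lambda$ elements, so some $v\in D$ lies outside it. Put
$Z:=N(v)\cap O$. Then $z\notin Z$, so $|Z|<\theta\leq d-2$. An edge inside
$N(v)\setminus Z$ would form with $v$ a triangle that avoids $O$ and does not
use the edge $xy$. Hence $N(v)\setminus Z$ is independent.
\end{proof}

\subsection{The construction}
Fix $v$ and $Z$ as in Lemma \ref{lem:Z}, and distinct vertices
$a,a'\in N(v)\setminus Z$. For $m\geq2$ we build a graph $\Gamma$, starting
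from the set $Z$ and new vertices $a_0,\dots,a_m,b_1,\dots,b_m$.
\begin{itemize}
\item For $j\in[m]$, add a copy $R_j$ of $H-v$. In it each vertex of $Z$
represents itself, the one of $a_{j-1},a_j$ with even index represents $a$,
the other represents $a'$, and all remaining vertices are new. Let $U_j$ and
$C_j$ be the sets representing $N(v)$ and $V(H)\setminus N[v]$.
\item Join each $b_i$ to every vertex of $U:=U_1\cup\dots\cup U_m$.
\item For $i\in[m-1]$, add a copy $L_i$ of $H$. In it $b_i$ and $b_{i+1}$
represent $a$ and $a'$, and $v$ is represented by $a_m$ if $i$ is odd and by
$a_0$ if $i$ is even. The remaining vertices are new and form a set $P_i$.
\end{itemize}
A vertex lying in several of the graphs $R_j$ has the same role in each of
them, and $aa'\notin E(H)$. Consequently each of the sets $V(R_j)\cup\{b_i\}$
and $V(L_i)$ induces a copy of $H$ in $\Gamma$. We call these copies
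\emph{standard}. The sets $U\setminus Z$ and $\{b_1,\dots,b_m\}$ are both
independent in $\Gamma$.

\begin{clm}\label{clm:standard}
Every near-copy $F$ of $H$ in $\Gamma$ is a standard copy minus an edge.
\end{clm}

\begin{proof}
Call the sets $C_j$ and $P_i$, and the vertices in them, \emph{interior}.
Interior vertices have degree $d$ in $\Gamma$. In $F$ two vertices have degree
$d-1$ and the rest have degree $d$. Therefore
\begin{equation}\label{eq:two}
\text{at most two edges of $\Gamma$ join an interior vertex of $F$ to a
vertex outside $F$.}
\end{equation}
Every non-empty proper subset of an interior set sends at least three edges
to the rest of that set. For $C_j$ this holds because $v$ is solid, and for
$P_i$ because $H-\{v,a,a'\}$ is $3$-connected. By \eqref{eq:two}, each
interior set is thus contained in $V(F)$ or disjoint from it. If $F$ had no
interior vertex, then $F-Z$ would be bipartite, contradicting $|Z|<\theta$. So
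$V(F)$ contains an interior set.

Suppose that $P_i\subseteq V(F)$. Each of the other three vertices of $L_i$
has at least $d-2\geq3$ neighbours in $P_i$, and so lies in $F$ by
\eqref{eq:two}. Hence $V(F)=V(L_i)$.

Suppose that $C_j\subseteq V(F)$. Each vertex of $U_j$ has at least
$d-1-\lambda\geq3$ neighbours in $C_j$, and so lies in $F$. Hence
$V(F)=V(R_j)\cup\{w\}$ for some $w\notin V(R_j)$ with at least $d-1>\lambda$
neighbours in $V(R_j)$. A vertex of some $P_i$ has at most one such neighbour.
If $w$ belonged to some $R_{j'}$, then its neighbours in $V(R_j)$ would all
lie in $U_{j'}$, and there would be at most $\lambda$ of them. So $w$ is one
of $b_1,\dots,b_m$.

In both cases $V(F)$ induces a standard copy, and the claim follows by
counting edges.
\end{proof}

Since $H$ is regular, the only edge that completes a near-copy to a copy of
$H$ is the one joining its two vertices of degree $d-1$. By Claim
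\ref{clm:standard}, a round of the $H$-process on a spanning subgraph of
$\Gamma$ therefore adds exactly those edges that are the only missing edge of
a standard copy.

Put $N:=m(m+1)-1$, and list the edges $b_ia_j$ as $g_0,\dots,g_N$ in the order
\[
b_1a_0,\dots,b_1a_m,\quad b_2a_m,\dots,b_2a_0,\quad
b_3a_0,\dots,b_3a_m,\quad\dots
\]
Each standard copy contains exactly two edges of this list, and they are
consecutive. Conversely, any two consecutive edges lie in a standard copy. By
induction, the process on $\Gamma-\{g_1,\dots,g_N\}$ adds $g_s$ and nothing
else at time $s$, for each $s\in[N]$.

The graph $\Gamma$ has at most $2m\,v(H)$ vertices, and adding isolated
vertices does not affect the process. Taking $m:=\lfloor n/(2v(H))\rfloor$
gives $M_H(n)\geq N=\Omega(n^2)$, which proves Theorem \ref{thm:regular}.
\qed

\end{document}
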